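\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Finiteness of Luo's surgeries on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{L}, Luo continued the combinatorial Yamabe flow through a degenerate triangle by flipping its longest edge. He conjectured that the flow has no essential singularities and converges after finitely many such surgeries. Later work replaced this surgery by Delaunay flips and left the original questions open. We prove that only finitely many of Luo's surgeries occur along any real analytic path of conformal factors, and that this fails for smooth paths. For the flow itself, we prove that essential singularities never occur. We show that the convergence assertion, as stated, is false on every closed surface, because two vertices can collide. We also prove that infinitely many surgeries in finite time would force either an oscillation or a resonance of the curvature. We do not decide whether the convergence assertion holds for generic initial metrics.
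\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure deforms a polyhedral metric by a function on the vertices. Glickenstein \cite{G} gave an axiomatic theory of such structures, and Xu \cite{X} proved their rigidity by describing the set of conformal factors that satisfy the triangle inequalities. A deformation may reach the boundary of this set, and something must then be done about the degenerate triangles. The oldest proposal, due to Luo \cite{L}, is to flip an edge at the moment when a triangle degenerates. The difficulty is that the new triangles may be thin, so the flips might accumulate. In this paper, we study this problem for Luo's vertex scalings.

\subsection{Vertex scalings, Luo's surgery and the main results}

Let $(M,\mathcal T)$ be a connected closed triangulated surface with vertices $V$, edges $E$ and faces $F$. Loops and multiple edges are allowed. We write $\{ij\}$ for an edge and $\{ijk\}$ for a face, although the indices may denote the same vertex.

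A function $l:E\to\R_{>0}$ is a \emph{polyhedral metric} if it satisfies the strict triangle inequalities on each face. It is a \emph{weak metric} if it satisfies the non-strict ones. A face $\{ikj\}$ with $l_{ij}=l_{ik}+l_{kj}$ is \emph{degenerate}, with \emph{long edge} $\{ij\}$. Its angles are $\pi$ at $k$ and $0$ at $i$ and $j$. Let $\Theta_i$ be the sum of the angles at $i$. The curvature is $K_i=2\pi-\Theta_i$, and its average is $K_{av}=2\pi\chi(M)/|V|$.

\begin{definition}[\cite{L}]\label{def surgery}
Let $\{ikj\}$ be a degenerate face of a weak metric, and suppose that the face $\{ijm\}$ on the other side of its long edge is nondegenerate. A \emph{flip} cuts $\{ijm\}$ along the segment from $m$ to the point $k$ on $\{ij\}$. It replaces the two faces by the nondegenerate faces $\{ikm\}$ and $\{kjm\}$. A \emph{surgery} is a sequence of flips that removes all degenerate faces.
\end{definition}

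Flips do not change the curvature. A \emph{double collapse} is an edge that is the long edge of degenerate faces on both of its sides. Such faces cannot be removed by flips. If there is no double collapse, then a surgery exists, since the longest of the long edges can always be flipped. When several orders of flips are possible, we allow any of them.

Let $u(t)\in\R^V$ be a $C^1$ path. The \emph{deformation} of a polyhedral metric along $u$ is defined by
\begin{equation}\label{scaling}
\frac{d}{dt}\log l_{ij}=u_i'+u_j',
\end{equation}
with a surgery whenever a face degenerates. It stops if it meets a double collapse. The \emph{combinatorial Yamabe flow} is the deformation with
\begin{equation}\label{flow}
u_i'=K_{av}-K_i,\qquad u(0)=0.
\end{equation}
A solution of (\ref{flow}) on a fixed triangulation has an \emph{essential singularity} if $u$ is unbounded.

\begin{conjecture}[Luo \cite{L}, Section 1.3]\label{conj}
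\leavevmode
\begin{description}
\item[(a)] A metric of constant curvature is unique in its class of vertex scalings, up to a constant factor.
\item[(b)] On any triangulation, the flow has no essential singularity.
\item[(c)] The flow converges to a metric of constant curvature after finitely many surgeries.
\end{description}
\end{conjecture}

Part (a) was proved by Bobenko-Pinkall-Springborn \cite{BPS}, and it is a special case of the rigidity theorem in \cite{X}. Our first result shows that the surgeries do not accumulate when the conformal factor moves analytically. It needs no assumption on the initial metric.

\begin{theorem}\label{thm analytic}
\leavevmode
\begin{description}
\item[(a)] The deformation of any polyhedral metric along any real analytic path $u:[0,1]\to\R^V$ undergoes only finitely many surgeries.
\item[(b)] On every closed surface, there are a polyhedral metric and a $C^\infty$ path $u:[0,1]\to\R^V$ whose deformation undergoes infinitely many surgeries.
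\end{description}
\end{theorem}

Part (a) is not a formal consequence of analyticity. Each flip changes the class of vertex scalings, so the edge lengths are not given by finitely many analytic functions in advance. Our second result proves part (b) of Conjecture \ref{conj} and disproves part (c) as stated.

\begin{theorem}\label{thm Luo}
\leavevmode
\begin{description}
\item[(a)] The combinatorial Yamabe flow has no essential singularity on any triangulation. If a solution exists for all time and undergoes finitely many surgeries, then it converges exponentially fast to a weak metric of constant curvature.
\item[(b)] Every closed surface has a simplicial triangulation and a polyhedral metric for which, at the first singular time of the flow, the distance between two distinct vertices tends to zero. Hence no retriangulation with the same vertices can continue this solution.
\end{description}
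\end{theorem}

The solution in Theorem \ref{thm Luo} (b) is special, and it is natural to ask for Conjecture \ref{conj} (c) away from double collapses. We are not able to prove this. The next theorem describes what a solution with infinitely many surgeries would have to do.

\begin{theorem}\label{thm accumulation}
Suppose that a solution of the combinatorial Yamabe flow undergoes infinitely many surgeries, at times tending to $t_*\le\infty$.
\begin{description}
\item[(a)] If the edge lengths stay in a compact subset of $\R_{>0}$, then $u$ and $K$ converge as $t\to t_*$. Moreover, a polygon with at least four corners collapses to a segment, and the limit of $K$ at these corners is an affine function of their positions on the segment.
\item[(b)] Otherwise, if $t_*<\infty$, then some difference $K_i-K_j$ changes sign infinitely often.
\end{description}
\end{theorem}

\subsection{Relationships with earlier works}

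Luo \cite{L} excluded essential singularities in finite time. He excluded them at infinite time for triangulations that carry a metric of constant curvature. He also proved exponential convergence when no singularity of either kind develops. Ge-Jiang \cite{GJ} continued the flow without changing the triangulation, using the extension of the angles by constants from \cite{BPS}.

Gu-Luo-Sun-Wu \cite{GLSW} flipped edges so as to keep the triangulation Delaunay, and proved that the resulting flow converges. Wu \cite{W} proved that it needs finitely many flips. Delaunay flips preserve a cusped hyperbolic metric, and so that flow is the gradient flow of a single convex function. This is not true for the flips in Definition \ref{def surgery}, and the two flows are different.

Luo's surgery was taken up in geometry processing by Campen-Zorin. In \cite[Section 8]{CZ}, they ask whether infinitely many flips can occur, in their algorithm or in Luo's flow, and whether a flip can create an edge of length zero. Theorem \ref{thm Luo} (b) shows that the latter does happen in the flow. Theorem \ref{thm analytic} (a) gives finiteness along each straight line of conformal factors. It does not cover the algorithm of \cite{CZ}, which changes direction after each flip.

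\subsection{Basic ideas of the proof of Theorem \ref{thm analytic}}

Suppose that the surgeries accumulate. First we order the vertices by their speeds $u_i'$ and use induction on this order to bound the edge lengths from below. Next we show that the flips are eventually confined to polygons that collapse to segments. Here we use the distinction between splits and shifts from the theory of train tracks \cite{PH}.

Inside a collapsing polygon the triangulation can return to an earlier state, so no combinatorial quantity decreases. We use a scale invariant ratio $\cP^3/\cV$ instead. Up to summable errors, it decreases between flips by the Cauchy inequality, and it drops at each flip. Since it is bounded below, this gives a contradiction. The inequalities at a flip are analogues, for thin triangles, of the optimality properties of Delaunay flips \cite{Ra,Ri}. The use of a scale invariant ratio is in the spirit of \cite{KMP}.

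\subsection{The organization of the paper}

In Section \ref{sec structure}, we reduce infinite sequences of surgeries to collapsing polygons. In Section \ref{sec monotone}, we study these polygons and prove Theorem \ref{thm analytic}. In Section \ref{sec flow}, we prove Theorems \ref{thm Luo} and \ref{thm accumulation}. Section \ref{sec open} lists open problems.

\section{Infinite sequences of surgeries}\label{sec structure}

In this section, we consider a deformation on $[0,t_*)$ with infinitely many surgeries, at times tending to $t_*\le\infty$. We assume that
$$\nu(t)=\int_t^{t_*}\max_i|u_i'|\,ds$$
is finite. Then $u$ has a limit $u^*$. Each edge and each face has a lifetime, from its creation to its destruction, and an edge created by a flip is always regarded as a new edge. By (\ref{scaling}), the length of an edge changes during its lifetime by a factor of at most $e^{2\nu(0)}$. An edge is \emph{permanent} if it is never flipped. There are at most $|E|$ permanent edges, because they are eventually all present together.

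\subsection{Bounds for the edge lengths}

\begin{lemma}\label{lem lengths}
The edge lengths are bounded above. They are bounded away from zero if the vertices can be numbered so that $u_1'\le u_2'\le\cdots\le u_{|V|}'$ for all $t$ near $t_*$.
\end{lemma}

\begin{proof}
In a flip we have $l_{km}\le\max(l_{im},l_{jm})$. So flips do not increase the maximal edge length, and the first claim follows.

For the second claim, we may assume that the order holds from time $0$. Suppose that $\{ikj\}$ degenerates with long edge $\{ij\}$, where $i\le j$. This face was nondegenerate during a preceding time interval. On that interval,
$$\frac{l_{ik}+l_{kj}}{l_{ij}}=c_1e^{u_k-u_j}+c_2e^{u_k-u_i}$$
with constants $c_1,c_2>0$. If $k\ge j$, this function is nondecreasing, so it cannot fall to $1$. Hence $k<j$.

Call $i+j$ the \emph{type} of the edge $\{ij\}$. We have shown that, at the moment when an edge is flipped, it is longer than an edge $\{ik\}$ of smaller type. Suppose that the lengths of all edges of type less than $s$ are bounded away from zero. Then so are the lengths of the non-permanent edges of type $s$, throughout their lifetimes. The permanent edges are finite in number. The claim follows by induction on $s$.
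\end{proof}

\subsection{Collapsing polygons}

Start at a time when all permanent edges are present, and cut $M$ along them. A resulting piece is either a face that never changes, or it has interior edges. In the second case we call it \emph{active}. Every interior edge of an active piece is eventually flipped, so every face of it is eventually destroyed. At least one piece is active.

\begin{proposition}\label{prop polygon}
Suppose that all edge lengths lie in $[l_-,l_+]\subset\R_{>0}$. Then, for $t$ near $t_*$, each active piece is a polygon with corners $0,1,\dots,n$, where $n\ge3$, triangulated by diagonals. Each of its faces $\{ikj\}$ with $i<k<j$ has longest side $\{ij\}$ and area $O(\sqrt{\nu(t)})$.
\end{proposition}

We call such a piece a \emph{collapsing polygon}. Different corners may be the same vertex of $M$.

\begin{proof}
Let $P$ be an active piece. The proof has three steps.

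\textbf{Step 1:} The areas in $P$ are $O(\sqrt{\nu(t)})$.

By Heron's formula, the squared area $A^2$ of a face changes by at most $C_1\nu(t)$ during the part of its lifetime after $t$. A flip divides the area of $\{ijm\}$ in the ratio $l_{ik}:l_{kj}$. So each new face has at least $\beta=(l_-/l_+)^2$ times the squared area of $\{ijm\}$.

Suppose that a face of $P$ has
$$A^2>(|F|+1)C_1\beta^{-|F|}\nu(t)$$
at time $t$. Mark it, and mark both faces produced by any flip that involves a marked face. A marked face obtained after $r\le|F|$ such flips has squared area at least $\beta^rA^2-(r+1)C_1\nu(t)>0$ throughout its lifetime. Hence, in each of the first $|F|$ flips involving a marked face, the degenerate face is unmarked, and the number of marked faces increases by one. These flips do occur, since every face of $P$ is eventually destroyed. We obtain $|F|+1$ marked faces, which is impossible.

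It follows from Heron's formula that the sides $a,b\le c$ of each face of $P$ satisfy $a+b-c=O(\nu(t))$. Thus, for $t$ near $t_*$, each face has a unique longest side, which is the same throughout its lifetime. We call this side \emph{long} and the other two \emph{short}.

\textbf{Step 2:} Call a flip in $P$ a \emph{split} if $\{ij\}$ is long in $\{ijm\}$, and a \emph{shift} otherwise. There are only finitely many splits.

Let $Q$ be the sum of $c^2-a^2-b^2$ over the faces of $P$, where $c$ is the long side. The function $Q$ is bounded, and its total variation outside the flips is finite.

In a shift we may assume that $\{im\}$ is long in $\{ijm\}$. The four points then lie nearly on a line, in the order $i,k,j,m$. The new faces $\{ikm\}$ and $\{kjm\}$ have long sides $\{im\}$ and $\{km\}$. Before and after the shift, these two faces contribute $l_{im}^2-l_{ik}^2-l_{kj}^2-l_{jm}^2$ to $Q$. So $Q$ does not change.

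In a split, since $l_{km}\ge l_-$, we may assume that the four points lie nearly on a line in the order $i,k,m,j$. Then $Q$ changes by
$$2(l_{im}^2+l_{kj}^2-l_{km}^2-l_{ij}^2)=-4l_{ik}l_{mj}+o(1)\le-3l_-^2.$$
This can happen only finitely often.

\textbf{Step 3:} After the last split, $P$ has the stated form.

A shift does not change whether any of the four outer sides is long or short. Every interior edge is eventually flipped by a shift. So every interior edge is, at all times, long on one side and short on the other.

Draw an arrow from each face across its long side, when this side is interior. Each interior edge carries exactly one arrow, and each face has at most one outgoing arrow. The long sides become strictly longer along the arrows, so there is no cycle. Since $P$ is connected, its dual graph is a tree directed towards one face, whose long side lies on $\partial P$.

Therefore $P$ is a polygon. Number its corners so that this side is $\{0n\}$. Going down the tree, we see that the long side of $\{ikj\}$ with $i<k<j$ is $\{ij\}$. Finally $n\ge3$, since $P$ has an interior edge.
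\end{proof}

\section{A monotonicity formula for collapsing polygons}\label{sec monotone}

\subsection{The monotonicity formula}

Fix a collapsing polygon. Its sides are permanent, so their lengths converge. Define $0=x_0<x_1<\dots<x_n$ by $x_{s+1}-x_s=\lim l_{s,s+1}$. The \emph{gap} of a face $\Delta=\{ikj\}$ with $i<k<j$ is $g_\Delta=l_{ik}+l_{kj}-l_{ij}\ge0$. The gaps tend to zero, so $\lim l_{0n}=x_n$.

For any triple $\Delta=\{ikj\}$ with $i<k<j$, and any function $f$ on the corners, set
$$D_\Delta=(x_k-x_i)(x_j-x_k)(x_j-x_i),$$
$$f_\Delta=\frac{(x_k-x_i)f_j+(x_j-x_k)f_i-(x_j-x_i)f_k}{D_\Delta}.$$
Thus $f_\Delta$ is the second divided difference of $f$. It vanishes on all faces of a triangulation of the polygon if and only if $f_s$ is an affine function of $x_s$.

Put $z_s=\exp(u_s^*-u_s(t))$, so that $z_s\to1$. Put also $\lambda_{ij}=(x_j-x_i)/(z_iz_j)$. By (\ref{scaling}), we have $l=\lambda$ on the sides of the polygon. Moreover,
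$$\lambda_{ik}+\lambda_{kj}-\lambda_{ij}=\frac{D_\Delta z_\Delta}{z_iz_kz_j}.$$
Summing over the faces, the diagonals cancel, and we get
\begin{equation}\label{total gap}
\sum_\Delta g_\Delta=\sum_\Delta\frac{D_\Delta z_\Delta}{z_iz_kz_j}.
\end{equation}

The next proposition says that $z$, taken modulo affine functions, cannot approach its limit from a definite direction at a power rate.

\begin{proposition}\label{prop key}
Let $\sigma$ be a $C^1$ function of $t$ near $t_*$, with $\sigma'<0$ and $\sigma\to0$. Suppose that there are $\alpha\in(0,1]$ and $W\in\R^{n+1}$ such that, for all corners $s$ and all triples $\Delta$,
\begin{equation}\label{hyp}
\frac{dz_s}{d\sigma}=O(\sigma^{\alpha-1}),\qquad \frac{dz_\Delta}{d\sigma}=W_\Delta+O(\sigma^\alpha).
\end{equation}
Then $W_s$ is an affine function of $x_s$.
\end{proposition}

\begin{proof}
Suppose that $W$ is not affine. Write $\delta=\sigma^\alpha$. The letters $c,C$ denote positive constants independent of time, and $\sigma$ is always small. Note that $\sigma$ decreases as time goes on.

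\textbf{Step 1:} The motion between flips.

By (\ref{hyp}), we have $z_s=1+O(\delta)$ and $z_\Delta=O(\sigma)$. So every gap is $O(\sigma)$ by (\ref{total gap}). Summing only over the faces cut off by a diagonal $\{ij\}$ gives $l_{ij}-\lambda_{ij}=O(\sigma)$. Hence the number $\bar l_{ij}=l_{ij}z_iz_j$, which is constant during the lifetime of the edge, equals $x_j-x_i+O(\sigma)$. Define $Y_\Delta\ge0$ by
$$D_\Delta Y_\Delta^2=z_iz_kz_j\,g_\Delta=\bar l_{ik}z_j+\bar l_{kj}z_i-\bar l_{ij}z_k .$$
Differentiating and using (\ref{hyp}), we obtain
\begin{equation}\label{ode}
\frac{dY_\Delta^2}{d\sigma}=W_\Delta+O(\delta),\qquad Y_\Delta\le C\sqrt\sigma .
\end{equation}
Heron's formula gives
\begin{equation}\label{area}
\sqrt2\,\mathrm{Area}(\Delta)=(1+O(\delta))D_\Delta Y_\Delta .
\end{equation}

Define the following sums over the faces of the polygon:
$$\cP=\sum D_\Delta W_\Delta Y_\Delta,\qquad \cV=\sum D_\Delta Y_\Delta^3,\qquad \cE=\sum \frac{D_\Delta W_\Delta^2}{Y_\Delta}.$$
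The nonzero numbers $W_\Delta$ form a finite set, and at least one of them occurs in each triangulation. So (\ref{ode}) gives, between flips,
\begin{equation}\label{derivatives}
\frac{d\cP}{d\sigma}=\Big(\frac12+O(\delta)\Big)\cE,\qquad
\frac{d\cV}{d\sigma}=\frac32\cP+O(\delta\sqrt\sigma),\qquad \cE\ge\frac c{\sqrt\sigma}.
\end{equation}
The Cauchy inequality gives $\cP^2\le\cV\cE$.

\textbf{Step 2:} The effect of a flip.

Let $\{ikj\}$ be the degenerate face, with $i<k<j$. Let $\Delta_0=\{ijm\}$ be the face on the other side of $\{ij\}$, so that $m<i$ or $m>j$. The new faces are $\Delta_1=\{ikm\}$ and $\Delta_2=\{kjm\}$. We write $D_r,Y_r,W_r$ for the quantities attached to $\Delta_r$, and call $Y_0$ the \emph{size} of the flip. Set
$$a=x_k-x_i,\quad b=x_j-x_k,\quad d=x_m-x_k,\quad \mu_1=\frac a{a+b},\quad\mu_2=\frac b{a+b}.$$
The flip divides the area of $\Delta_0$ in the ratio $l_{ik}:l_{kj}$. So (\ref{area}) gives
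\begin{equation}\label{division}
D_rY_r=(1+O(\delta))\mu_rD_0Y_0,\qquad r=1,2.
\end{equation}
Equivalently, up to factors $1+O(\delta)$, we have $Y_1=(1-b/d)Y_0$ and $Y_2=(1+a/d)Y_0$. Since
$$\mu_1(1-b/d)^2+\mu_2(1+a/d)^2=1+ab/d^2,$$
it follows that
\begin{equation}\label{V jump}
\cV\text{ increases by at least }cY_0^3.
\end{equation}

Let $\omega$ be the third divided difference of $W$ on $\{i,k,j,m\}$. Then $W_1=W_0-b\omega$ and $W_2=W_0+a\omega$. Hence
$$\mu_1W_1+\mu_2W_2=W_0,\qquad \mu_1W_1^2+\mu_2W_2^2=W_0^2+ab\,\omega^2 .$$
Call the flip \emph{flat} if $W_0=\omega=0$. A flat flip does not change $\cP$. By (\ref{division}), any other flip changes $\cP$ by $O(\delta Y_0)$.

To sum these errors we need one more quantity. Let $\rho_\Delta$ be the sum of $x_s^2$ over the corners of $\Delta$. Then $\mu_1\rho_1+\mu_2\rho_2=\rho_0-ab$. For a constant $R$, set
$$\kappa_\Delta=W_\Delta^2(R-\rho_\Delta),\qquad \Lambda=\sum D_\Delta\kappa_\Delta Y_\Delta .$$
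The number $\mu_1\kappa_1+\mu_2\kappa_2-\kappa_0$ equals $abW_0^2$ if $\omega=0$. In general it equals $Rab\,\omega^2$ plus a term independent of $R$. There are finitely many quadruples of corners, so we can fix $R$ such that this number is positive for every non-flat flip.

By (\ref{division}), a non-flat flip then increases $\Lambda$ by at least $cY_0$. A flat flip does not change $\Lambda$. Furthermore, $|\Lambda|\le C\sqrt\sigma$, and $|d\Lambda/d\sigma|\le C\cE$ between flips.

\textbf{Step 3:} The orders of magnitude of $\cP$ and $\cV$.

Let $0<\sigma_1<\sigma_0$ be values at which no surgery occurs. Let $S$ be the sum of the sizes of the non-flat flips between them. The properties of $\Lambda$ give
$$S\le C\sqrt{\sigma_0}+C\int_{\sigma_1}^{\sigma_0}\cE\,d\sigma .$$
By (\ref{derivatives}) and Step 2, it follows that
$$\cP(\sigma_0)-\cP(\sigma_1)=\Big(\frac12+O(\sigma_0^\alpha)\Big)\int_{\sigma_1}^{\sigma_0}\cE\,d\sigma+O(\sigma_0^{\alpha+1/2}).$$
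We have $|\cP|\le C\sqrt\sigma$ and $\cE\ge c/\sqrt\sigma$. Letting $\sigma_1\to0$, we conclude that
\begin{equation}\label{budget}
\int_0^{\sigma_0}\cE\,d\sigma\le C\sqrt{\sigma_0},\qquad
\sum_{\substack{\text{non-flat flips}\\ \text{with }\sigma<\sigma_0}}Y_0\le C\sqrt{\sigma_0},
\end{equation}
and that $\cP\ge c\sqrt\sigma$. The last inequality implies that some face has $Y_\Delta\ge c\sqrt\sigma$. Therefore
\begin{equation}\label{orders}
c\sqrt\sigma\le\cP\le C\sqrt\sigma,\qquad c\sigma^{3/2}\le\cV\le C\sigma^{3/2}.
\end{equation}
A surgery consists of at most $|F|$ flips. So, by Step 2, these bounds also hold during a surgery.

\textbf{Step 4:} The monotone ratio.

By (\ref{orders}), the function $I=\log(\cP^3/\cV)$ is bounded. Between flips, (\ref{derivatives}) gives
$$\frac{dI}{d\sigma}=\frac32\Big(\frac\cE\cP-\frac\cP\cV\Big)+O\Big(\frac{\delta\cE}{\sqrt\sigma}+\frac\delta\sigma\Big),$$
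and the first term on the right is nonnegative. By (\ref{V jump}), a flip decreases $I$ by at least $c(Y_0/\sqrt\sigma)^3$. This holds up to an error $O(\delta Y_0/\sqrt\sigma)$, which is present only for non-flat flips.

By (\ref{budget}), the total of all errors on an interval $[\sigma_0/2,\sigma_0]$ is $O(\sigma_0^\alpha)$. This is summable over dyadic intervals. Since $I$ is bounded, we obtain
\begin{equation}\label{finite}
\int_0\Big(\frac\cE\cP-\frac\cP\cV\Big)d\sigma<\infty,\qquad
\sum_{\text{flips}}\Big(\frac{Y_0}{\sqrt\sigma}\Big)^3<\infty .
\end{equation}
In particular, the size of a flip is $o(\sqrt\sigma)$.

\textbf{Step 5:} The contradiction.

Let $\sigma_0$ be small. By (\ref{orders}), there is a face $\Delta$ with $Y_\Delta^2(\sigma_0)\ge c_0\sigma_0$, where $c_0>0$ is fixed. This face is destroyed at some $\sigma_1\in(0,\sigma_0)$. At that moment either it is degenerate, or $Y_\Delta$ is the size of a flip. In both cases $Y_\Delta^2(\sigma_1)=o(\sigma_1)$. By (\ref{ode}),
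$$(c_0-o(1))\sigma_0\le(W_\Delta+o(1))(\sigma_0-\sigma_1).$$
Hence $W_\Delta\ge c_0/2$ and $\sigma_0-\sigma_1\ge c_1\sigma_0$, with a fixed $c_1>0$.

Let $0<\eta\le c_1$. If $\sigma_0$ is small enough in terms of $\eta$, then $Y_\Delta^2\le C\eta\sigma$ on $[\sigma_1,(1+\eta)\sigma_1]\subset[\sigma_1,\sigma_0]$. On this interval $\cE\ge c/\sqrt{\eta\sigma}$, and (\ref{orders}) gives
$$\frac\cE\cP-\frac\cP\cV\ge\Big(\frac c{\sqrt\eta}-C\Big)\frac1\sigma .$$
Fix $\eta$ so that the right side is at least $1/\sigma$. Then the integral in (\ref{finite}) over $(0,\sigma_0)$ is at least $\log(1+\eta)$ for all small $\sigma_0$. This contradicts its convergence.
\end{proof}

\subsection{Analytic and smooth paths}

\begin{proof}[Proof of Theorem \ref{thm analytic} (a)]
Suppose that the surgery times accumulate at $t_*\in(0,1]$. By analyticity, each difference $u_i'-u_j'$ has a constant sign, possibly zero, on an interval to the left of $t_*$. So Lemma \ref{lem lengths} and Proposition \ref{prop polygon} give a collapsing polygon.

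The functions $z_\Delta$ are analytic at $t_*$ and vanish there. They do not all vanish identically, since the left side of (\ref{total gap}) is positive between surgeries. Let $N\ge1$ be their least order of vanishing. Let $W$ be the coefficient of $(t_*-t)^N$ in the Taylor series of $z$. Then $W$ is not affine, and (\ref{hyp}) holds with $\sigma=(t_*-t)^N$ and $\alpha=1/N$. This contradicts Proposition \ref{prop key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm analytic} (b)]
Take two adjacent faces $\{012\}$ and $\{023\}$ of a simplicial triangulation, and subdivide every other face by a new interior vertex. Put $l_{01}=l_{12}=l_{23}=1$ and $l_{03}=3$, and give all other edges length $2$. The faces outside the quadrilateral $0123$ are nondegenerate, and remain so under small scalings. We vary only $z_1=e^{-u_1}$ and $z_2=e^{-u_2}$.

Suppose that the current diagonal is $\{02\}$. Then $\bar l=l_{02}z_2$ is constant during its lifetime, and
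$$z_1z_2\,g_{012}=z_2+1-\bar lz_1,\qquad z_2\,g_{023}=\bar l+1-3z_2 .$$
These two normalized gaps are affine coordinates on the $(z_1,z_2)$-plane. The change of coordinates and its inverse are uniformly Lipschitz while $\bar l$ is near $2$. The same holds, by symmetry, when the diagonal is $\{13\}$.

Let $\eta_r=\eta_0e^{-r^2}$ with $\eta_0$ small. Start with both normalized gaps equal to $\eta_0$. At step $r\ge1$, move $(z_1,z_2)$ along a segment until the face containing $\{03\}$ has normalized gap $\eta_r$ and the other face has gap zero. Then flip the diagonal.

The sum of the two gaps is not changed by the flip, so both new gaps are positive and $O(\eta_r)$. Hence step $r+1$ moves $(z_1,z_2)$ by $O(\eta_r)$. By induction, $(z_1,z_2)$ stays near $(1,1)$ and $\bar l$ stays near $2$.

Run step $r$ on a time interval of length $2^{-r}$, using a fixed increasing smooth parametrization that is flat at both ends. Since $2^{rN}\eta_{r-1}\to0$ for every $N$, the resulting path is $C^\infty$ on $[0,1]$.
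\end{proof}

\section{The combinatorial Yamabe flow}\label{sec flow}

Write $w=K_{av}-K$. Then $w_i=\Theta_i-\pi|F|/|V|$, so $w$ is bounded and $\sum_iw_i=0$. In particular, $u$ is bounded on bounded time intervals. Extend $w$ linearly over each face. By \cite[Theorem 2.1]{L}, the Jacobian of $K$ with respect to $u$ is twice the matrix of the Dirichlet form of such piecewise linear functions. Hence, between surgeries,
\begin{equation}\label{heat}
\frac d{dt}\sum_iw_i^2=-4\int_M|\nabla w|^2 .
\end{equation}
The vector $w$ is continuous across surgeries.

\subsection{Essential singularities and convergence}

The first observation in the next proof, that in each face the two smallest conformal factors are close, is also used in \cite{L,GLSW}.

\begin{lemma}\label{lem bounded}
If a solution exists on $[0,\infty)$ without surgery, then $u$ is bounded.
\end{lemma}

\begin{proof}
In a face $\{abc\}$, the sides opposite to $a,b,c$ are proportional to fixed multiples of $e^{-u_a},e^{-u_b},e^{-u_c}$. So the triangle inequality gives
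\begin{equation}\label{two smallest}
u_a\ge\min(u_b,u_c)-C_0 .
\end{equation}

Fix a vertex $b$. Let $a_1,\dots,a_d$ be its neighbors in cyclic order, with repetitions, and set
$$\psi=u_b-\frac1d\sum_ru_{a_r}.$$
Suppose that $u_b-u_a\ge R$ for some neighbor $a$, where $R>dC_0$. Applying (\ref{two smallest}) to the faces around $b$ in turn, we get
\begin{equation}\label{all neighbors}
u_b-u_{a_r}\ge R-dC_0\quad\text{for all }r.
\end{equation}
Then every angle at $b$ is $O(e^{-R})$. Consequently $\Theta_b=O(e^{-R})$ and $\Theta_{a_r}+\Theta_{a_{r+1}}\ge\pi-O(e^{-R})$. If $R$ is large, it follows that
$$\psi'=\Theta_b-\frac1d\sum_r\Theta_{a_r}<0 .$$

If $\psi\ge R$, then such a neighbor exists. Hence $\psi$ is bounded above. By (\ref{all neighbors}), $u_b-u_a$ is bounded above for every neighbor $a$ of $b$. This holds for all $b$. Since $M$ is connected and $\sum_iu_i=0$, the function $u$ is bounded.
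\end{proof}

\begin{lemma}\label{lem gap}
Given $M$, $V$ and $[l_-,l_+]\subset\R_{>0}$, there is $c>0$ such that
$$\int_M|\nabla w|^2\ge c\sum_iw_i^2$$
for every triangulation with vertex set $V$ and every polyhedral metric with lengths in $[l_-,l_+]$.
\end{lemma}

\begin{proof}
Suppose not. There are finitely many combinatorial types of triangulations. So we can find a sequence of metrics of one type, converging to a weak metric, such that $w/|w|$ converges to some $v$ and its Dirichlet energy tends to zero. The function $v$ is nonconstant and has a positive maximum.

On a face that is nondegenerate in the limit, $v$ is constant. Consider a face $\{ikj\}$ that degenerates with long edge $\{ij\}$, and let $h\to0$ be its height over this edge. The energy of a linear function on the face is at least $l_{ij}/(2h)$ times the squared difference of its values at $k$ and at the foot of the height. So $v$ is affine along the limiting segment. Thus on every face, either $v$ is constant, or the face is degenerate, $v$ has three different values, and the largest value is at a corner of angle $0$.

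Choose a vertex $b$ at which $v$ is maximal and which has a neighbor with a smaller value. Going around $b$, we find that every face at $b$ is of the second kind, with angle $0$ at $b$. Then $\Theta_b\to0$, so $w_b<0$ eventually. This contradicts $v_b>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Luo} (a)]
The first assertion follows from the boundedness of $w$ and Lemma \ref{lem bounded}. For the second, apply Lemma \ref{lem bounded} after the last surgery. The edge lengths stay in a compact subset of $\R_{>0}$. By (\ref{heat}) and Lemma \ref{lem gap}, $u'=w$ decays exponentially. So the lengths converge exponentially to a weak metric. Its curvature is $K_{av}$, by the continuity of the angles.
\end{proof}

\subsection{Collision of vertices}

\begin{proof}[Proof of Theorem \ref{thm Luo} (b)]
Take an edge $\{ij\}$ of a simplicial triangulation of $M$. Repeatedly subdivide the two faces containing $\{ij\}$, each time by a new interior vertex. We obtain a simplicial triangulation in which the vertices $k\ne m$ opposite to $\{ij\}$ have degree $3$, and the degrees of $i$ and $j$ satisfy $d_i+d_j\ge15$.

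Give $\{ij\}$ length $2$ and all other edges length $1$. The faces $\{ikj\}$ and $\{imj\}$ are degenerate, and the others are equilateral. Hence
$$K_k=K_m=\frac\pi3,\qquad K_i+K_j=4\pi-\frac\pi3(d_i+d_j-4).$$

Extend the angles by constants to lengths that violate the triangle inequalities, as in \cite{BPS}. Then $K$ is a continuous function of $u$. By Peano's theorem, (\ref{flow}) has a $C^1$ solution on an interval $[-\epsilon,0]$ that ends at this weak metric. At $t=0$,
$$\frac d{dt}(l_{ik}+l_{kj}-l_{ij})=K_i+K_j-2K_k=\frac\pi3(14-d_i-d_j)<0,$$
and the same holds with $m$ in place of $k$. So, after decreasing $\epsilon$, all faces are nondegenerate on $[-\epsilon,0)$.

The flow that starts from the metric at time $-\epsilon$ therefore has its first singularity after time $\epsilon$. As this time is approached, both $k$ and $m$ tend to the midpoint of $\{ij\}$.
\end{proof}

\subsection{Accumulation of surgeries}

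\begin{proof}[Proof of Theorem \ref{thm accumulation}]
For (b), suppose that no difference $K_i-K_j$ changes sign infinitely often. Then the vertices can be numbered as in Lemma \ref{lem lengths}. Since $t_*<\infty$ and $w$ is bounded, $\nu$ is finite. So the lengths stay in a compact subset of $\R_{>0}$, contrary to the assumption.

For (a), suppose first that $t_*=\infty$. By (\ref{heat}) and Lemma \ref{lem gap}, $w$ decays exponentially. So $\nu$ is finite, and Proposition \ref{prop polygon} gives a collapsing polygon. The limit of $K$ is constant, and hence affine.

Now suppose that $t_*<\infty$, and put $\sigma=t_*-t$. Then $\nu=O(\sigma)$, and Proposition \ref{prop polygon} applies. In a face that never changes, the lengths are Lipschitz in $t$, so the angles are within $O(\sqrt\sigma)$ of their limits. In a collapsing polygon, each face has angles within $O(\sqrt\sigma)$ of $0,\pi,0$. Each of the corners $1,\dots,n-1$ is the middle corner of exactly one face, in any triangulation of the polygon.

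It follows that $w=w^*+O(\sqrt\sigma)$ for some $w^*$. On a collapsing polygon,
$$\frac{dz_s}{d\sigma}=z_sw_s=w_s^*+O(\sqrt\sigma).$$
So (\ref{hyp}) holds with $\alpha=1/2$ and $W=w^*$. By Proposition \ref{prop key}, $w^*$ is affine on the polygon, and so is the limit of $K$.
\end{proof}

\begin{remark}
If $|V|=2$, then surgeries of the flow never accumulate in finite time. Indeed, $w=(w_1,-w_1)$, and $|w_1|$ is nonincreasing by (\ref{heat}). So $u$ moves monotonically along a line, and Theorem \ref{thm analytic} (a) applies after a change of parameter.
\end{remark}

\section{Open problems}\label{sec open}

\subsection{The finiteness of surgeries for the flow}

The following form of Luo's conjecture remains open. We do not know it even for almost every initial metric.

\begin{conjecture}
A solution of the combinatorial Yamabe flow that meets no double collapse undergoes only finitely many surgeries.
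\end{conjecture}

By Theorem \ref{thm Luo} (a), such a solution would converge exponentially to constant curvature. By Theorem \ref{thm analytic} (b), a proof must exclude oscillations of the conformal factor. Non-oscillation theorems for gradient trajectories have appeared recently \cite{N1,N2}. They concern a single potential and do not apply directly, since each of Luo's flips changes the potential.

\subsection{Other discrete conformal structures}

One can flip the long edge of a degenerate face in any of Glickenstein's structures, and define the weight of the new edge from its length. We do not know whether Theorem \ref{thm analytic} (a) holds in this generality, or in hyperbolic background geometry.

\end{document}
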